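\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Free infinite divisibility for powers of free regular and symmetric random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the class of free regular laws, that is, of the laws of free subordinators, is closed under $X\mapsto X^r$ for every real $r\geq1$. If $X$ is symmetric and freely infinitely divisible, then $|X|^r$ is free regular and $\sign(X)|X|^r$ is freely infinitely divisible for every $r\geq2$. In particular, all positive integer powers of $X$ are freely infinitely divisible. The bounds on $r$ are optimal. We also show that the symmetrization of a free regular law is freely infinitely divisible exactly when its support contains $0$. These results answer questions left open by Hasebe on powers of free Poisson and semicircular variables.
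\end{abstract}

\section{Introduction}

Classical infinite divisibility is easily destroyed by taking powers. For instance, the square of a Poisson variable charges $0$ and $1$ but not $2$, so it is not infinitely divisible. Positive results concern special subclasses. Mixtures of exponential laws and hyperbolically completely monotone laws are preserved by $X\mapsto X^r$ for $r\geq1$ \cite{Bon92}, and Bondesson raised the same question for generalized gamma convolutions \cite{Bon15}.

In free probability, the counterparts of the infinitely divisible laws on $[0,\infty)$ are the \emph{free regular} laws \cite{PAS,AHS}. They are closed under both free additive and free multiplicative convolution. The problem of their behaviour under powers was taken up by Hasebe \cite{H16}, who treated several explicit families. We solve it for the whole class. In contrast with the classical case, no subclass is needed.

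\begin{theorem}\label{T1}
If $X$ is free regular, then $X^r$ is free regular for every $r\geq1$.
\end{theorem}

Here and below, a random variable is said to have a property if its law does. The proof also covers exponentials and polynomials with nonpositive real roots (Corollary \ref{cor}). The next two results concern laws on the whole line.

\begin{theorem}\label{T2}
Let $X$ be free regular, let $B$ be a classically independent uniform random sign, and let $r\geq1$. Then $BX^r$ is freely infinitely divisible if and only if $0$ lies in the support of $X$.
\end{theorem}

\begin{theorem}\label{T3}
Let $X$ be symmetric and freely infinitely divisible, and let $r\geq2$. Then $|X|^r$ is free regular and $\sign(X)|X|^r$ is freely infinitely divisible. In particular, $X^n$ is freely infinitely divisible for every integer $n\geq1$.
\end{theorem}

To our knowledge, the only earlier result of this generality is that of Arizmendi, Hasebe and Sakuma \cite{AHS}: the square of a symmetric freely infinitely divisible variable is free regular. Symmetry cannot be dropped, by Eisenbaum's example of a shifted semicircular variable \cite{Eis}. Hasebe \cite{H16} proved free infinite divisibility for powers of free Poisson variables, of some beta variables, and of mixtures of some hyperbolically completely monotone variables. Related explicit densities were studied by Morishita and Ueda \cite{MU}.

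Three concrete questions were left open in \cite[Section 3.1]{H16}. Let $X$ be free Poisson with rate $p$, and let $S$ be standard semicircular.
\begin{itemize}
\item Is $X^r$ free regular when $r\geq1$, or when $r<0$ and $p\geq1$? (See the footnote to Theorem 3.5 in the arXiv version.)
\item Is $BX^r$ freely infinitely divisible when $p<1$ and $r\geq1$?
\item What happens to $\sign(S)|S|^r$ for $1<r<2$? It is shown there to be freely infinitely divisible for $r\geq2$ and not for $r<1$.
\end{itemize}
Theorem \ref{T1} answers the first question for $r\geq1$, and Theorem \ref{T2} answers the second, both affirmatively. The following theorem settles the rest. Since $S^2$ is free regular, it also shows that the bounds in Theorems \ref{T1} and \ref{T3} cannot be lowered.

\begin{theorem}\label{T4}
(1) The variable $|S|^r$ is not free regular for $0<r<2$, and it is not freely infinitely divisible for $1\leq r<2$.

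(2) For $r>0$, the variable $\sign(S)|S|^r$ is freely infinitely divisible if and only if $r=1$ or $r\geq2$.

(3) If $X$ is free Poisson with rate $p\geq1$, then $X^r$ is free regular for every $r<0$.
\end{theorem}

The method comes from the work of Arizmendi and Hasebe on Boolean stable laws \cite[Section 3]{AH}, which builds on \cite{BBLS}. They continue the reciprocal Cauchy transform to a domain whose boundary is mapped outside the relevant half-plane, and deduce that the inverse extends to that half-plane. When no plane domain suffices, they use a Riemann surface made of two sheets glued along $\C^+$. Their argument, like those of \cite{H14,H16}, starts from an explicit transform or density, and a general free regular law provides neither. The new point is that its free infinite divisibility already supplies a Riemann surface, namely that of its inverse Cauchy transform. We continue the Cauchy transform of $X^r$ to a part of this surface. Free regularity of $X$ then gives the sign that is needed on the boundary.

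Section \ref{prel} collects the background. Section \ref{powers} contains the continuation criterion and the proof of Theorem \ref{T1}. In Section \ref{two} we glue two surfaces and obtain Theorems \ref{T2} and \ref{T3}. Theorem \ref{T4} is proved in Section \ref{ex}.

\section{Preliminaries}\label{prel}

\subsection*{Free infinite divisibility}

Write $\C^+$ and $\C^-$ for the open upper and lower half-planes. For a probability measure $\mu$ on $\R$, the symbol $G_\mu$ always means the integral
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad z\in\C\setminus\supp\mu,
\]
and never another branch. It maps $\C^\pm$ into $\C^\mp$, and $\im(1/G_\mu(z))\geq\im z$ on $\C^+$. Let $K_\mu$ be the inverse of $G_\mu$ near infinity, initially defined in a truncated cone of $\C^-$ with vertex $0$. Put $R_\mu(w)=K_\mu(w)-1/w$.

We denote the class of freely infinitely divisible laws by $ID(\boxplus)$. By \cite{BV}, $\mu\in ID(\boxplus)$ if and only if $R_\mu$ extends to an analytic map from $\C^-$ to $\C^-\cup\R$. In that case
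\begin{equation}\label{LK}
R_\mu(w)=\gamma+\int_\R\frac{w+t}{1-tw}\,\sigma(dt),\qquad w\in\C^-,
\end{equation}
with $\gamma\in\R$ and a finite measure $\sigma$, and every such pair occurs. If $\sigma$ is concentrated at $0$, then $\mu$ is a semicircle law or a point mass. The class $ID(\boxplus)$ is weakly closed, and weak convergence within it amounts to convergence of $\gamma$ and weak convergence of $\sigma$ \cite{BNT}.

The following facts are standard (see \cite{BV,BB}); we include the short proof.

\begin{lemma}\label{unique}
Let $\mu\in ID(\boxplus)$.

(1) $K_\mu(G_\mu(\zeta))=\zeta$ for $\zeta\in\C^+$. If $w\in\C^-$ and $K_\mu(w)\in\C^+$, then $w=G_\mu(K_\mu(w))$.

(2) If $\mu$ is symmetric, then $0\in\supp\mu$.
\end{lemma}

\begin{proof}
(1) The first identity holds by analytic continuation. Let $\zeta=K_\mu(w)\in\C^+$. The map $u\mapsto\zeta-R_\mu(1/u)$ sends $\C^+$ into $\{\im u\geq\im\zeta\}$, so it has at most one fixed point by the Schwarz lemma. Both $1/w$ and $1/G_\mu(\zeta)$ are fixed points.

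(2) The function $y\mapsto iG_\mu(iy)$ is positive and continuous on $(0,\infty)$, is injective by (1), and tends to $0$ at infinity. If $0\notin\supp\mu$, it also tends to $0$ as $y\downarrow0$, which is impossible.
\end{proof}

\subsection*{Free regular measures}

\begin{definition}
A law $\mu\in ID(\boxplus)$ is \emph{free regular} if
\begin{equation}\label{FR}
R_\mu(w)=d+\int_{(0,\infty)}\frac{t}{1-tw}\,\Lambda(dt),
\end{equation}
where $d\geq0$ and $\Lambda$ is a positive measure with $\int\min(1,t)\,\Lambda(dt)<\infty$.
\end{definition}

Equivalently, all the free convolution powers $\mu^{\boxplus t}$, $t>0$, are supported on $[0,\infty)$. We use the following results of \cite{AHS}.

\begin{proposition}\label{known}
(1) The class of free regular laws is weakly closed.

(2) If $X$ is symmetric and freely infinitely divisible, then $X^2$ is free regular.

(3) If $X\geq0$ is freely infinitely divisible and $\E[X^{-1}]=\infty$, then $X$ is free regular.
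\end{proposition}

The next lemma restates the classical description of Stieltjes functions.

\begin{lemma}\label{krein}
For $\mu\in ID(\boxplus)$ the following are equivalent:

(1) $\mu$ is free regular;

(2) $\im(wK_\mu(w))\leq0$ on $\C^-$;

(3) $R_\mu$ extends analytically through $(-\infty,0)$ and is nonnegative there.
\end{lemma}

\begin{proof}
We have $\im R_\mu\leq0$ on $\C^-$ and $wK_\mu=1+wR_\mu$. By \cite{KK}, each of (2) and (3) is therefore equivalent to a representation
\[
R_\mu(w)=d+\int_{[0,\infty)}\frac{\rho(ds)}{s-w},\qquad d\geq0,\quad\int\frac{\rho(ds)}{1+s}<\infty,
\]
with $\rho$ positive. Since $wR_\mu(w)\to0$ as $w\to0$ along the imaginary axis, $\rho(\{0\})=0$. The substitution $t=1/s$ gives (\ref{FR}).
\end{proof}

We call a free regular law \emph{elementary} if $\Lambda$ is nonzero and has finite support. Such a law is a free convolution of $\delta_d$ with finitely many dilated free Poisson laws, so its support is a compact subset of $[d,\infty)$. The function $K_\mu$ is then real rational, $K_\mu(\infty)=d$, and
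\[
wK_\mu(w)=1+dw+\int\frac{tw}{1-tw}\,\Lambda(dt).
\]
In particular,
\begin{equation}\label{pick}
wK_\mu(w)\in\C^\pm\ \text{ for }w\in\C^\pm,\qquad (wK_\mu(w))'>0\ \text{ on $\R$ outside the poles}.
\end{equation}
Truncating and discretizing $\Lambda$ shows that every free regular law is a weak limit of elementary laws with $d>0$. If $d=0$ and $\Lambda$ has total mass at most $1$, the law is also a weak limit of elementary laws with $d=0$ and total mass of $\Lambda$ less than $1$.

\section{Free regularity of powers}\label{powers}

We begin with the argument of \cite[Section 3]{AH}, in a form that does not refer to an explicit transform. A sequence in a surface is called \emph{divergent} if it has no convergent subsequence.

\begin{proposition}\label{criterion}
Let $\nu$ be a probability measure on $\R$. Let $\mathcal S$ be a Riemann surface, possibly disconnected, without compact components. Suppose that $Z,W:\mathcal S\to\C$ are analytic and satisfy the following conditions.

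(i) The set $\{Z\in\C^+\}$ is nonempty, and $W=G_\nu\circ Z$ on it.

(ii) There is no divergent sequence along which $W$ tends to a point of $\C^-$.

(iii) For some $M>0$, the equation $W=-iM$ has exactly one solution, counted with multiplicity.

Then $W$ maps $U=\{W\in\C^-\}$ bijectively onto $\C^-$, $\nu\in ID(\boxplus)$, and $K_\nu\circ W=Z$ on $U$.
\end{proposition}

\begin{proof}
By (ii), the map $W:U\to\C^-$ is proper. It therefore takes all values the same finite number of times, and by (iii) it is biholomorphic. Put $L=Z\circ(W|_U)^{-1}$.

By (i), $G_\nu(L(q))=q$ on the nonempty open set where $L(q)\in\C^+$. Thus $L\circ G_\nu$ is the identity on an open subset of $\C^+$, and hence on $\C^+$. So $L$ is an analytic continuation of $K_\nu$.

It remains to check that $\im(L(q)-1/q)\leq0$ for $q\in\C^-$. If $L(q)\in\C^+$, this follows from $1/q=1/G_\nu(L(q))$. Otherwise $\im L(q)\leq0<\im(1/q)$.
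\end{proof}

Theorem \ref{T1} is the case $n=0$ of the next result.

\begin{theorem}\label{general}
Let $f(x)=x^r\prod_{j=1}^n(x+a_j)^{r_j}$, where $r\geq1$ and $a_j,r_j>0$. If $X$ is free regular, then so is $f(X)$.
\end{theorem}

\begin{proof}
Let $\mu$ and $\nu$ be the laws of $X$ and $f(X)$. By Proposition \ref{known}(1), we may assume that $r>1$ and that $\mu$ is elementary with $d>0$. Both laws then have compact support in $(0,\infty)$. Write $K=K_\mu$.

\medskip
\emph{Step 1: the domain of $f$.} Set $a_0=0$ and $r_0=r$. With principal logarithms, define
\[
h(\zeta)=\sum_{j=0}^nr_j\log(\zeta+a_j),\qquad
\Omega=\{\zeta\in\C\setminus(-\infty,0]:|\im h(\zeta)|<\pi\},
\]
and extend $f$ as $e^h$. Then $(0,\infty)\subset\Omega\subset\{|\arg\zeta|<\pi/r\}$. Every point of $\partial\Omega\setminus\{0\}$ is nonreal, and $f$ is negative there.

The function $h$ maps $\C^\pm$ into $\C^\pm$, while $h'$ maps $\C^\pm$ into $\C^\mp$ and is positive on $(0,\infty)$. On each of these three convex sets, a difference quotient of $h$ is an average of $h'$ and so does not vanish. Hence $h$ is injective. It follows that $f$ is injective on $\Omega$ and maps $\Omega\cap\C^\pm$ into $\C^\pm$.

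\medskip
\emph{Step 2: an auxiliary function.} For $\zeta\in\Omega$, put
\[
T(\zeta)=\int\left(\frac{f(\zeta)}{f(\zeta)-f(x)}-\frac1{h'(\zeta)(\zeta-x)}\right)\mu(dx).
\]
The two poles at $\zeta=x$ cancel, and by Step 1 there are no others. So $T$ is analytic in $\Omega$ and real on $(0,\infty)$. Outside $\supp\mu$,
\[
T(\zeta)=f(\zeta)G_\nu(f(\zeta))-\frac{G_\mu(\zeta)}{h'(\zeta)}.
\]
We claim that
\begin{equation}\label{Tsign}
\im T\leq0\quad\text{on }\Omega\cap\C^-.
\end{equation}
For $\zeta\in\C^-$ and $x>0$ we have
\[
h'(\zeta)(\zeta-x)=\sum_{j=0}^nr_j\left(1-\frac{x+a_j}{\zeta+a_j}\right)\in\C^-.
\]
Hence $\im T\leq\im\big(f\,G_\nu(f)\big)$ on $\Omega\cap\C^-$. The right side tends to $0$ at $\partial\Omega$, where $f\leq0$, and at infinity, where $f\to\infty$. Since $\im T=0$ on $(0,\infty)$, the maximum principle gives (\ref{Tsign}).

\medskip
\emph{Step 3: the surface.} Let $\mathcal S=\{w\in\C^-:K(w)\in\Omega\}$. Writing $\zeta=K(w)$, define on $\mathcal S$
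\begin{equation}\label{W1}
Z(w)=f(\zeta),\qquad W(w)=\frac1{f(\zeta)}\left(T(\zeta)+\frac{w}{h'(\zeta)}\right).
\end{equation}
If $\zeta\notin\supp\mu$, this reads
\begin{equation}\label{W2}
W(w)=G_\nu(f(\zeta))+\frac{w-G_\mu(\zeta)}{f'(\zeta)}.
\end{equation}
We have $Z(w)\in\C^+$ exactly when $\zeta\in\C^+$. By Lemma \ref{unique}(1), this case occurs, and the last term of (\ref{W2}) then vanishes. Thus condition (i) of Proposition \ref{criterion} holds.

The main estimate is
\begin{equation}\label{main}
\im(ZW)\leq0\quad\text{on }\mathcal S.
\end{equation}
If $\zeta\in\C^+$, then $ZW=\int Z(Z-y)^{-1}\nu(dy)$, and (\ref{main}) holds because $\nu$ is supported on $(0,\infty)$. If $\zeta\notin\C^+$, then $\im T(\zeta)\leq0$ by Step 2. Moreover, (\ref{pick}) gives
\[
\frac{h'(\zeta)}{w}=\sum_{j=0}^n\frac{r_j}{wK(w)+a_jw}\in\C^+,
\]
so that $w/h'(\zeta)\in\C^-$. Now (\ref{main}) follows from (\ref{W1}).

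\medskip
\emph{Step 4: the boundary.} Let $w_k\in\mathcal S$ tend to a boundary point $w_*$ of $\mathcal S$ in the Riemann sphere. Since $K$ is rational, $\zeta_k=K(w_k)$ tends to $\zeta_*=K(w_*)\in\overline\Omega\cup\{\infty\}$. There are five cases.

(a) $w_*=\infty$. Since $K(\infty)=d\in\Omega$, formula (\ref{W1}) extends $W$ meromorphically to a neighbourhood of $\infty$, with
\begin{equation}\label{pole}
W(w)=\frac{w}{f'(d)}+O(1).
\end{equation}
In the remaining cases $w_*$ is finite.

(b) $\zeta_*\in\Omega$. Then $w_*$ is real, since otherwise it would belong to $\mathcal S$. Hence $\zeta_*>0$, and $W(w_k)$ has a real limit by (\ref{W1}).

(c) $\zeta_*\in\partial\Omega\setminus\{0\}$. By (\ref{W2}), $W(w_k)$ has a finite limit. As $Z(w_k)\to f(\zeta_*)<0$, inequality (\ref{main}) shows that this limit lies in $\C^+\cup\R$.

(d) $\zeta_*=\infty$. Since $r>1$, both $f(\zeta_k)$ and $f'(\zeta_k)$ tend to infinity. So $W(w_k)\to0$ by (\ref{W2}).

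(e) $\zeta_*=0$. By (\ref{pick}), $w_*$ is real and nonzero, and $K'(w_*)$ has the sign of $w_*$. If $w_*<0$, then $\zeta_k\in\C^+$ for large $k$, and $W(w_k)=G_\nu(f(\zeta_k))\to G_\nu(0)\in\R$. If $w_*>0$, then $-\pi/r<\arg\zeta_k<0$ for large $k$. Also $w_k-G_\mu(\zeta_k)\to w_*-G_\mu(0)>0$, so (\ref{W2}) gives
\[
W(w_k)=(c+o(1))\,\zeta_k^{1-r}\qquad\text{with }c>0.
\]
Since $\zeta_k^{1-r}\in\C^+$, we obtain $W(w_k)\to\infty$ and $\liminf_k\im W(w_k)/|W(w_k)|\geq0$.

\medskip
In no case does $W(w_k)$ tend to a point of $\C^-$, which proves (ii). The list also shows that if $W(w_k)=-iM_k$ with $M_k\to+\infty$, then $w_k\to\infty$. By (\ref{pole}), for large $M$ the equation $W=-iM$ has exactly one solution near $\infty$. This solution is simple and belongs to $\mathcal S$, so (iii) holds.

Proposition \ref{criterion} now gives $\nu\in ID(\boxplus)$, and (\ref{main}) becomes $\im(qK_\nu(q))\leq0$ for all $q\in\C^-$. By Lemma \ref{krein}, $\nu$ is free regular.
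\end{proof}

\begin{corollary}\label{cor}
(1) If $X$ is free regular and $P$ is a monic polynomial whose roots all lie in $(-\infty,0]$, then $P(X)$ is free regular.

(2) If $X$ is freely infinitely divisible and the measure $\sigma$ in (\ref{LK}) is supported on $[0,\infty)$, then $e^X$ is free regular. This applies to all semicircular and all free regular variables.
\end{corollary}

\begin{proof}
Free regularity is preserved by positive dilations and nonnegative translations. For (1), let $-a$ be the largest root of $P$ and apply Theorem \ref{general} to $X+a$.

For (2), suppose first that $X$ is free regular. Then $(1+X/n)^n$ is free regular for each $n$, and so is the limit $e^X$. Hence $e^{X+c}$ is free regular for every $c\in\R$. In general, approximate $\sigma$ by finitely supported measures on $(0,\infty)$. This exhibits the law of $X$ as a weak limit of translates of free regular laws, and Proposition \ref{known}(1) applies.
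\end{proof}

Part (2) may be compared with Bondesson's theorem that $e^X-1$ is a generalized gamma convolution whenever $X$ is one \cite{Bon15}.

\section{Free infinite divisibility of two-sided laws}\label{two}

We first identify the free regular laws whose support reaches the origin.

\begin{lemma}\label{rate}
If $\mu$ is free regular and $0\in\supp\mu$, then $d=0$ and $\Lambda((0,\infty))\leq1$ in (\ref{FR}).
\end{lemma}

\begin{proof}
Suppose not. Then $wK_\mu(w)$ has positive derivative on $(-\infty,0)$, is negative near $-\infty$, and tends to $1$ as $w\uparrow0$. So $K_\mu(w_0)=0$ and $K_\mu'(w_0)<0$ for some $w_0<0$. The local inverse of $K_\mu$ at $w_0$ sends small $\zeta\in\C^+$ into $\C^-$, and hence equals $G_\mu$ there by Lemma \ref{unique}(1). Thus $G_\mu$ extends analytically through an interval around $0$ with real values. By Stieltjes inversion, $0\notin\supp\mu$.
\end{proof}

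In the next proof two sheets are glued along $\C^+$, as in the treatment of Boolean stable laws with $\frac12<\alpha\leq\frac23$ in \cite{AH}.

\begin{theorem}\label{mixture}
Let $X_1,X_2$ be free regular, each with $0$ in its support. Let $\mu_1,\mu_2$ be the laws of $X_1$ and $-X_2$. If $\theta_1,\theta_2\geq0$ and $\theta_1+\theta_2=1$, then $\nu=\theta_1\mu_1+\theta_2\mu_2$ belongs to $ID(\boxplus)$.
\end{theorem}

\begin{proof}
By Lemma \ref{rate} and approximation, we may assume that each $X_j$ is elementary with $d=0$, and that its measure $\Lambda$ has total mass $\lambda_j<1$. Write $G_j=G_{\mu_j}$ and $K_j=K_{\mu_j}$. By (\ref{pick}) and reflection,
\begin{equation}\label{omit}
K_1(\C^-)\subset\C\setminus(-\infty,0],\qquad K_2(\C^-)\subset\C\setminus[0,\infty).
\end{equation}
At infinity, $K_j(w)=(1-\lambda_j)/w+O(w^{-2})$ with real coefficients. So $K_j(w)\in\C^+$ for all large $w\in\C^-$. By Lemma \ref{unique}(1), $G_j$ coincides near $0$ with the local inverse of $K_j$ at infinity. Hence $G_\nu$ is meromorphic at $0$, and
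\begin{equation}\label{atom}
G_\nu(\zeta)=\frac c\zeta+O(1),\qquad c=\theta_1(1-\lambda_1)+\theta_2(1-\lambda_2)>0.
\end{equation}

Take two copies $D_1,D_2$ of $\C^-$, and identify $G_1(\zeta)\in D_1$ with $G_2(\zeta)\in D_2$ for every $\zeta\in\C^+$. Call the resulting space $\mathcal S$. The function $Z$ equal to $K_j$ on $D_j$ is well defined and continuous. By Lemma \ref{unique}(1), the common part of the two copies is exactly $\{Z\in\C^+\}$. By (\ref{omit}), $Z$ is positive on the boundary of the common part in $D_1$ and negative on its boundary in $D_2$. Therefore $\mathcal S$ is Hausdorff, and it is a noncompact Riemann surface.

Define
\[
W(w)=
\begin{cases}
\theta_1w+\theta_2G_2(K_1(w)),&w\in D_1,\\
\theta_1G_1(K_2(w))+\theta_2w,&w\in D_2.
\end{cases}
\]
Both expressions are analytic by (\ref{omit}), and both equal $G_\nu\circ Z$ on the common part. This is condition (i) of Proposition \ref{criterion}.

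Consider a divergent sequence in $\mathcal S$. After passing to a subsequence, and by the symmetry between the two indices, we are in one of two situations.

(a) The sequence consists of points $w_k\in D_1$ with $K_1(w_k)\notin\C^+$. These points are bounded, so $\im w_k\to0$. Also $\im G_2(K_1(w_k))\geq0$. Hence $\liminf\im W\geq0$.

(b) The sequence lies in the common part, and its $Z$-values $\zeta_k$ tend to a point $\zeta_*\in[0,\infty)\cup\{\infty\}$. If $\zeta_*=\infty$, then $W\to0$. If $\zeta_*=0$, then $W\to\infty$ by (\ref{atom}). Suppose that $0<\zeta_*<\infty$. Then $G_2(\zeta_k)$ has a real limit. The points $G_1(\zeta_k)$ do not accumulate in $\C^-$, because the sequence is divergent, nor at $\infty$, because $K_1(\infty)=0$. Hence $\im W\to0$.

This proves (ii). It also shows that, for large $M$, every solution of $W=-iM$ lies in the common part and has $Z$ close to $0$. By (\ref{atom}) there is exactly one such solution, and it is simple. So (iii) holds and $\nu\in ID(\boxplus)$.
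\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $0$ lies in the support of $X$. By Theorem \ref{T1}, $X^r$ is free regular, and its support contains $0$. Apply Theorem \ref{mixture} with $X_1=X_2=X^r$ and $\theta_1=\theta_2=\frac12$. The converse follows from Lemma \ref{unique}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{known}(2) and Lemma \ref{unique}(2), $X^2$ is free regular and has $0$ in its support. We have $|X|^r=(X^2)^{r/2}$, and $\sign(X)|X|^r$ has the law of $B(X^2)^{r/2}$. Since $r/2\geq1$, Theorems \ref{T1} and \ref{T2} apply.
\end{proof}

\section{Powers of semicircular and free Poisson variables}\label{ex}

For Theorem \ref{T4} we follow the Cauchy transform around an endpoint of the support, and then along the real axis on the second sheet. The expression of this continuation through the density is the one used in \cite{H14,H16}.

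\begin{lemma}\label{edge}
Let $\nu\in ID(\boxplus)$ have compact support with right endpoint $b$, and let $b<c\leq\infty$. Suppose that on $(b-\varepsilon,b]$ the law $\nu$ has density $\sqrt{b-y}\,k(y)$, where $k$ is positive and real analytic on $(b-\varepsilon,c)$. Put
\[
J(y)=2\pi\sqrt{y-b}\,k(y),\qquad b<y<c.
\]
Assume that $J'>-G_\nu'$ on $(b,c)$ and that $J(y)\to\infty$ as $y\uparrow c$. Then $K_\nu$ extends analytically through $(0,\infty)$ with real values, and $K_\nu(w)\to c$ as $w\to+\infty$. In particular, $\sigma((0,\infty))=0$ in (\ref{LK}).
\end{lemma}

\begin{proof}
The function $A(z)=G_\nu(z)+\pi\sqrt{z-b}\,k(z)$ is bounded near $b$ and has no jump across $(b-\varepsilon,b)$, so it is analytic at $b$. Define
\[
\Gamma(s)=
\begin{cases}
G_\nu(b+s^2),&s<0,\\
G_\nu(b+s^2)+J(b+s^2),&0<s<\sqrt{c-b}.
\end{cases}
\]
Near $s=0$ both expressions equal $A(b+s^2)+\pi s\,k(b+s^2)$. Thus $\Gamma$ extends to a real analytic function on $(-\infty,\sqrt{c-b})$. Its derivative is positive and its range is $(0,\infty)$.

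The function $L(w)=b+\Gamma^{-1}(w)^2$ is therefore real analytic on $(0,\infty)$ and tends to $c$ at $+\infty$. For small $w>0$ it inverts $G_\nu$, so it continues $K_\nu$ by the identity theorem. The last assertion follows from Stieltjes inversion applied to $R_\nu(1/z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(1) and (2)]
Let $0<r<2$, and let $\nu$ be the law of either $|S|^r$ or $\sign(S)|S|^r$. Suppose that $\nu\in ID(\boxplus)$. We check the hypotheses of Lemma \ref{edge} with $b=2^r$ and $c=\infty$.

For $y>2^r$, write $\zeta=y^{1/r}$ and
\[
J_0(y)=\frac1r\,\zeta^{1-r}\sqrt{\zeta^2-4}.
\]
Then $J=2J_0$ for $|S|^r$, and $J=J_0$ for $\sign(S)|S|^r$. Since $r<2$, we have $J_0(y)\to\infty$ and
\[
r^2y^2J_0'(y)=\frac{\zeta\big((2-r)(\zeta^2-4)+4\big)}{\sqrt{\zeta^2-4}}>\frac{4\zeta}{\sqrt{\zeta^2-4}}.
\]
Put $u=|S|/\zeta\in[0,1)$. The quantity $r/(1-u^r)$ increases with $r$, and $\E[S^{2n}]=\frac1{n+1}\binom{2n}n$. So, for both choices of $\nu$,
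\[
-r^2y^2G_\nu'(y)\leq\E\frac{r^2}{(1-u^r)^2}\leq\E\frac4{(1-u^2)^2}
=4\sum_{n\geq0}\binom{2n}n\zeta^{-2n}=\frac{4\zeta}{\sqrt{\zeta^2-4}}.
\]
Lemma \ref{edge} applies and gives $\sigma((0,\infty))=0$.

A free regular law with this property is a point mass, so $|S|^r$ is not free regular. If $r\geq1$, then $\E|S|^{-r}=\infty$, and Proposition \ref{known}(3) shows that $|S|^r$ is not freely infinitely divisible either. This proves (1).

For $\sign(S)|S|^r$, symmetry forces $\sigma$ to be concentrated at $0$, so $\nu$ is a centred semicircle law. The density of $\nu$ near $0$ is comparable to $|y|^{1/r-1}$, and hence $r=1$. Together with Theorem \ref{T3}, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(3)]
By Proposition \ref{known}(1), we may assume that $p>1$. Put $s=-r>0$, $x_\pm=(1\pm\sqrt p)^2$ and $\Delta(\zeta)=\sqrt{(\zeta-x_-)(\zeta-x_+)}$. The variable $X$ has density $\sqrt{(x_+-x)(x-x_-)}/(2\pi x)$ on $[x_-,x_+]$, and its law $\mu$ satisfies
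\[
2\zeta G_\mu(\zeta)=\zeta+1-p-\Delta(\zeta),\qquad\zeta>x_+.
\]
By \cite[Theorem 3.5]{H16}, $X^{-s}$ is freely infinitely divisible. We apply Lemma \ref{edge} to the law $\nu$ of $-X^{-s}$, with $b=-x_+^{-s}$ and $c=0$.

For $y=-\zeta^{-s}$ with $\zeta>x_+$, we have $J(y)=\zeta^s\Delta(\zeta)/s$. This tends to infinity as $y\uparrow0$, and
\[
s^2y^2J'(y)=s\Delta(\zeta)+\zeta\Delta'(\zeta)>\zeta\Delta'(\zeta).
\]
Put $u=X/\zeta\in(0,1)$. Since $(u^{-s}-1)/s\geq\log(1/u)\geq1-u$,
\[
\begin{split}
-s^2y^2G_\nu'(y)&=\E\frac{s^2}{(u^{-s}-1)^2}\leq\E\frac1{(1-u)^2}=-\zeta^2G_\mu'(\zeta)\\
&=\frac{1-p-\Delta(\zeta)+\zeta\Delta'(\zeta)}2<\zeta\Delta'(\zeta).
\end{split}
\]
So Lemma \ref{edge} applies. The $R$-transform of $X^{-s}$ is $-R_\nu(-w)$. It therefore extends analytically through $(-\infty,0)$ with real values and tends to $0$ at $-\infty$. It is nondecreasing there because it maps $\C^-$ into $\C^-\cup\R$. Hence it is nonnegative on $(-\infty,0)$, and Lemma \ref{krein} shows that $X^{-s}$ is free regular.
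\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} O.\ Arizmendi and T.\ Hasebe, Classical and free infinite divisibility for Boolean stable laws, Proc.\ Amer.\ Math.\ Soc.\ \textbf{142} (2014), 1621--1632. arXiv:1205.1575
\bibitem{AHS} O.\ Arizmendi, T.\ Hasebe and N.\ Sakuma, On the law of free subordinators, ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.\ \textbf{10} (2013), 271--291.
\bibitem{BB} S.T.\ Belinschi and H.\ Bercovici, Partially defined semigroups relative to multiplicative free convolution, Int.\ Math.\ Res.\ Not.\ (2005), no.\ 2, 65--101.
\bibitem{BBLS} S.T.\ Belinschi, M.\ Bo\.zejko, F.\ Lehner and R.\ Speicher, The normal distribution is $\boxplus$-infinitely divisible, Adv.\ Math.\ \textbf{226} (2011), 3677--3698.
\bibitem{BNT} O.E.\ Barndorff-Nielsen and S.\ Thorbj{\o}rnsen, Self-decomposability and L\'evy processes in free probability, Bernoulli \textbf{8} (2002), 323--366.
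\bibitem{BV} H.\ Bercovici and D.\ Voiculescu, Free convolution of measures with unbounded support, Indiana Univ.\ Math.\ J.\ \textbf{42} (1993), 733--773.
\bibitem{Bon92} L.\ Bondesson, \emph{Generalized gamma convolutions and related classes of distributions and densities}, Lecture Notes in Statistics \textbf{76}, Springer, 1992.
\bibitem{Bon15} L.\ Bondesson, A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables, J.\ Theoret.\ Probab.\ \textbf{28} (2015), 1063--1081.
\bibitem{Eis} N.\ Eisenbaum, Another failure in the analogy between Gaussian and semicircle laws, in S\'eminaire de Probabilit\'es XLIV, Lecture Notes in Math.\ \textbf{2046}, Springer, 2012, 207--213.
\bibitem{H14} T.\ Hasebe, Free infinite divisibility for beta distributions and related ones, Electron.\ J.\ Probab.\ \textbf{19} (2014), no.\ 81. arXiv:1305.0924
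\bibitem{H16} T.\ Hasebe, Free infinite divisibility for powers of random variables, ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.\ \textbf{13} (2016), 309--336. Numbering as in the corrected version, arXiv:1509.08614
\bibitem{KK} I.S.\ Kac and M.G.\ Krein, $R$-functions -- analytic functions mapping the upper halfplane into itself, Amer.\ Math.\ Soc.\ Transl.\ (2) \textbf{103} (1974), 1--18.
\bibitem{MU} J.\ Morishita and Y.\ Ueda, Free infinite divisibility for generalized power distributions with free Poisson term. arXiv:1806.07738
\bibitem{PAS} V.\ P\'erez-Abreu and N.\ Sakuma, Free infinite divisibility of free multiplicative mixtures of the Wigner distribution, J.\ Theoret.\ Probab.\ \textbf{25} (2012), 100--121.
\end{thebibliography}

\end{document}
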